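\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\AA}{\mathbf{A}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\ABxe}{(\mathbf{A}^{2^\omega})^{\mathbf{x}}_{\mathbf{e}}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\FP}{\mathbb{F}(\mathbb{P})}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\st}{\: :\:}
\DeclareMathOperator{\Aut}{Aut}
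\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tw}{tw}

\title[Ample generics on all Boolean powers]{Ample generics in automorphism
groups of Boolean powers of arbitrary finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every finite algebra $\AA$, every Boolean power of $\AA$ over
the Cantor space, filtered at finitely many idempotents, has ample generic
automorphisms. Mayr and Ru\v{s}kuc obtained this for simple Mal'cev algebras; we
remove both hypotheses. The result also holds for finite structures with
relations. We make no use of an explicit description of the automorphism group.
Instead we let it act on a free profinite algebra in an auxiliary variety, in
which preimages of generating sets are generating sets. An induction over the
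subvarieties then shows that the subshifts associated with a tuple of
automorphisms are generically determined by a finite amount of information.
\end{abstract}

\maketitle

\section{Introduction}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $\AA$ be any finite algebra and $n\geq 0$. Let $\{e_1\},\dots,\{e_n\}$ be
subalgebras of $\AA$, and let $x_1,\dots,x_n\in 2^\omega$ be distinct. Then the
automorphism group of the filtered Boolean power
\[ \ABxe:=\{f\colon 2^\omega\to A \text{ continuous}\st f(x_i)=e_i
   \text{ for } i=1,\dots,n\} \]
has ample generics.
\end{thm}

Mayr and Ru\v{s}kuc \cite[Theorem 1.1]{MR:AG} proved this when $\AA$ is simple
and has a Mal'cev term. Theorem~\ref{thm:main} covers all finite groups, rings,
modules and loops, and also all finite semigroups, lattices and unary algebras.
It is a special case of the next statement, which allows relations and larger
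filters.

\begin{thm}\label{thm:sub}
Let $\AA$ be a finite first order structure with non-empty substructures
$\AA_1,\dots,\AA_n$, and let $x_1,\dots,x_n\in2^\omega$ be distinct. Let $\DD$
consist of the continuous $f\colon2^\omega\to A$ with $f(x_i)\in A_i$ for all
$i$, with pointwise operations and relations. Then
\[ \{g\in\Aut\DD\st g(f)(x_i)=f(x_i)\text{ for all }f\in D
   \text{ and all } i\} \]
has ample generics.
\end{thm}

One cannot take all of $\Aut\DD$ here. Let $\AA$ be the alternating group of
degree $5$, let $n=1$ and $|A_1|=3$. Evaluation at $x_1$ is then the
abelianisation of $\DD$, and conjugation by a suitable constant inverts it. So
$\Aut\DD$ has an open subgroup of index $2$, and no dense conjugacy class.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
The proof in \cite{MR:AG} extends partial automorphisms to automorphisms of
finite powers when $\AA$ is abelian. For non-abelian $\AA$ it shows that generic
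tuples of homeomorphisms remain generic, using a semidirect decomposition from
\cite{MR:FBP}. For a general algebra both kinds of behaviour occur together, and
we have no such decomposition.

In Section~\ref{sec:dual} we encode the orbits of the automorphism group $G$ by
a locally finite variety $\V$ and a profinite algebra $L\in\V$. A tuple in $G^m$
and a finite quotient $B$ of $L$ determine a subshift over the free group with
alphabet $B$. Section~\ref{sec:traces} reduces the theorem to showing that this
subshift is locally constant on a dense open subset of $G^m$. We take a maximal
subvariety $\W$ on which this holds, and show that a smallest algebra $S$
outside $\W$ could be added to it. The tool for analysing $S$ is developed in
Section~\ref{sec:twins}. If $S$ is a central extension, its subshifts are
controlled by subshifts over $\W$ (Section~\ref{sec:central}). Otherwise they
split into independent blocks, and each block can be made either rigid or finite
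(Section~\ref{sec:noncentral}).

\subsection{Notation}
We refer to \cite{BS:CUA} for general algebra, and use these conventions.
\begin{itemize}
\item $X:=2^\omega$ and $[n]:=\{1,\dots,n\}$.
\item Algebras are non-empty. Auxiliary algebras are identified with their
universes, $\langle R\rangle$ is the subalgebra generated by $R$, and $0$ is the
equality relation.
\item Maps and congruences are applied to tuples componentwise.
\item A \emph{mixture} of tuples $\bar c,\bar c'$ is a tuple whose $i$-th entry
is $c_i$ or $c'_i$ for each $i$.
\end{itemize}

\subsection{Ample generics}
A Polish group $G$ has \emph{ample generics} if, for every $m\geq1$,
simultaneous conjugation has a comeagre orbit on $G^m$ \cite{KR:TAG}.
Permutation groups carry the topology of pointwise convergence. Kwiatkowska
\cite{Kw:GHC} established ample generics for $\Homeo 2^\omega$, and Mayr and
Ru\v{s}kuc \cite{MR:AG} for its pointwise stabilisers of finite sets. These are
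the instances of Theorem~\ref{thm:sub} for the two-element Boolean algebra. Our
proof does not assume them.

Several ideas are adapted from earlier work. The algebra $L$ is a projective
Fra\"{\i}ss\'e limit in the sense of Irwin and Solecki \cite{IS:PFL}. The
reduction to subshifts is an algebraic version of Doucha's criterion in terms of
projectively isolated subshifts \cite{Do:STRP}. The construction in
Section~\ref{sec:rigid} is a variant of Kwiatkowska's structures with outgoing
points. Twin polynomials and rectangularity come from tame congruence theory;
see \cite{HM:SFA,KK:FAFC}. Our blocks are modelled on Gasch\"utz's crowns of
finite groups, and Section~\ref{sec:finite} uses the counting argument familiar
from the construction of finite covers of graphs.

\subsection{Consequences of ample generics}
The groups above are oligomorphic, since already their subgroups induced by
homeomorphisms are. So the results of Kechris and Rosendal \cite{KR:TAG} yield
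the following, previously shown for simple Mal'cev algebras in
\cite{MR:FBP,MR:AG}.

\begin{cor}
The groups in Theorems~\ref{thm:main} and~\ref{thm:sub} have the small index
property, automatic continuity and the Bergman property, and are not unions of
countable chains of proper subgroups.
\end{cor}

\section{The dual variety}\label{sec:dual}

Let $A$ be a finite non-empty set, let $e_1,\dots,e_n\in A$, and let $D$ be the
countable set of continuous $f\colon X\to A$ with $f(x_i)=e_i$ for $i\in[n]$.
Gluing two copies of $X$ along $x_1,\dots,x_n$ gives a Cantor space again.
Identify it with $X$ by a homeomorphism that respects these points. This gives a
bijection $D\times D\to D$. We will prove:

\begin{thm}\label{thm:G}
Let $G$ be a closed subgroup of $\Sym D$ such that
\begin{enumerate}
\item[(G1)] $G$ contains $f\mapsto fh^{-1}$ for each $h\in\Homeo X$ fixing
$x_1,\dots,x_n$;
\item[(G2)] if $g\in G$, then $g\times\id$, viewed as a permutation of $D$, is
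in $G$.
\end{enumerate}
Then $G$ has ample generics.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sub} from
Theorem~\ref{thm:G}]
For Theorem~\ref{thm:main} it is enough to note that gluing is an isomorphism of
algebras. For Theorem~\ref{thm:sub}, let $K:=A_1\times\dots\times A_n$. For
$k\in K$ let $D_k$ consist of the elements of $\DD$ with $f(x_i)=k_i$ for all
$i$. The group in question is a closed subgroup of $\prod_k\Sym D_k$, hence of
$\Sym\prod_kD_k$. The set $\prod_kD_k$ consists of the continuous maps
$X\to A^K$ with value $(k_i)_{k\in K}$ at $x_i$. Condition (G1) is clear. Gluing
is an isomorphism from the fibre product $\DD\times_K\DD$ to $\DD$, which
gives~(G2).
\end{proof}

From now on $G$ is as in Theorem~\ref{thm:G} and $|A|>1$. We view $f\in D^k$ as
a function $X\to A^k$ with range $\ran f$.

\begin{lemma}\label{la:orbits}
There is an algebra $A^*$ on $A$, with nullary operations $e_1,\dots,e_n$, such
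that $f,f'\in D^k$ are in the same $G$-orbit if and only if
$\langle\ran f\rangle=\langle\ran f'\rangle$ in $(A^*)^k$.
\end{lemma}

\begin{proof}
The possible ranges are the non-empty subsets of $A^k$ containing all
$(e_i,\dots,e_i)$. By (G1), tuples with equal ranges are in the same orbit.
Write $R\sim R'$ if tuples with ranges $R$ and $R'$ are in the same orbit. By
(G2), $R\sim R'$ implies $R\cup Q\sim R'\cup Q$ for every range $Q$.

The operations of $A^*$ are the $e_i$ and all $t\colon A^r\to A$, $r\geq1$, such
that $R\sim R\cup\{t(\bar a)\}$ for all $k$, all ranges $R\subseteq A^k$ and all
$\bar a\in R^r$. Adding one element at a time gives $R\sim\langle R\rangle$,
which proves one implication.

For the other it suffices to show $(gf)(x)\in\langle\ran f\rangle$ for $g\in G$
and $x\in X$. Partition $X$ into non-empty clopens
$V_1,\dots,V_n,U_1,\dots,U_r$ on which $f$ is constant, with $x_i\in V_i$ and
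$r\geq1$. For $\bar a\in A^r$ let $\iota(\bar a)\in D$ have value $e_i$ on $V_i$
and $a_j$ on $U_j$. Put $t(\bar a):=(g\iota(\bar a))(x)$. Then $(gf)(x)$ is
obtained by applying $t$ to values of $f$, so we only need that $t$ is an
operation of $A^*$.

Let $R$ be a range and $\bar a\in R^r$. The ranges $Q$ of $\iota(\bar a)$ and
$Q'$ of $g\iota(\bar a)$ satisfy $Q\sim Q'$, $Q\subseteq R$ and
$t(\bar a)\in Q'$. Hence both $R$ and $R\cup\{t(\bar a)\}$ are equivalent to
$R\cup Q'$.
\end{proof}

Let $\V$ be the variety generated by $A^*$. It is locally finite. We write
$F(\Sigma)$ for its free algebra on $\Sigma$, and call $e_1,\dots,e_n$ the
\emph{constants}. All algebras below belong to $\V$. The next lemma is the
property of $\V$ on which everything rests.

\begin{lemma}\label{la:star}
For every term $t(\bar y)$ there are terms $s,u_1,\dots,u_l$ such that $\V$
satisfies
\begin{equation}\label{eq:star}\tag{$*$}
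 s\bigl(u_1(\bar y,z),\dots,u_l(\bar y,z)\bigr)\approx z,\qquad
 u_j(\bar y,t(\bar y))\approx\xi_j\quad(j\in[l]),
\end{equation}
where each $\xi_j$ is one of the variables $\bar y$ or a constant.
\end{lemma}

\begin{proof}
Represent free algebras as algebras of term operations of $A^*$. Then
\[ B:=\{(u(\bar y,t(\bar y)),u)\st u\in F(\bar y,z)\} \]
is a subalgebra of a finite power of $A^*$. Take a tuple $(f,h)$ with range $B$,
so that $\ran f=F(\bar y)$. By Lemma~\ref{la:orbits} there is $g\in G$ such that
$\ran gf$ consists of the variables $\bar y$ and the constants. By the same
lemma $\ran(gf,gh)$ generates $B$. List this range as
$(\xi_1,u_1),\dots,(\xi_l,u_l)$, and express $(t,z)\in B$ in these generators.
\end{proof}

Writing $\xi(\bar y):=(\xi_1,\dots,\xi_l)$, we have
$t(\bar y)\approx s(\xi(\bar y))$. Another consequence of \eqref{eq:star} is
that, under a surjective homomorphism, the preimage of a generating set
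containing the constants is a generating set.

For $x\in X$ let $\hat x:=(f(x))_{f\in D}$, and let $L$ be the closed subalgebra
of $(A^*)^D$ generated by all $\hat x$. Its projection to the coordinates
$f\in D^k$ is $\langle\ran f\rangle$. So by Lemma~\ref{la:orbits} the action of
$G$ on coordinates preserves $L$. \emph{Homomorphisms from $L$ are always
continuous with finite codomain.} Each such $\phi$ factors through finitely many
coordinates. Thus the groups $G_\phi:=\{g\in G\st\phi g=\phi\}$ are open, and
they form a neighbourhood base at the identity.

\begin{lemma}\label{la:L}
Let $\phi\colon L\to B$ be a homomorphism.
\begin{enumerate}
\item If $\phi$ and $\phi'\colon L\to B$ are onto, then $\phi'=\phi g$ for some
$g\in G$.
\item If $\pi\colon B'\to B$ is onto and $B'$ is finite, then $\phi=\pi\psi$ for
some $\psi\colon L\to B'$. If $\phi$ is onto, $\psi$ can be chosen onto.
\end{enumerate}
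\end{lemma}

\begin{proof}
The homomorphism $\phi$ is determined by the continuous function
$x\mapsto\phi(\hat x)$, which sends $x_i$ to $e_i$. Every such function $X\to B$
arises in this way: write $B$ as a quotient of a subalgebra of $(A^*)^k$, and
lift the function to an element of $D^k$.

Suppose $\phi$ is onto and factors through the coordinates $f\in D^k$. The orbit
of $f$ contains a tuple with range $\langle\ran f\rangle$. So after composing
$\phi$ with an element of $G$, the associated function $X\to B$ is onto. Two
such surjections differ by a homeomorphism fixing all $x_i$, which gives (1).
For (2), lift $X\to B$ to a continuous function $X\to B'$ with $x_i\mapsto e_i$.
The lift can be taken onto if $X\to B$ is onto.
\end{proof}

\section{Traces and stability}\label{sec:traces}

Fix $m\geq1$. Let $\Gamma$ be the free group on $\tau_1,\dots,\tau_m$, viewed as
a tree with edges $(\gamma,\tau_i\gamma)$. A \emph{window} is a finite subtree
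with at least one edge. For $\bg\in G^m$ let $\gamma\mapsto\gamma_\bg$ be the
homomorphism $\Gamma\to G$ with $\tau_i\mapsto g_i$. The \emph{trace} of
$\phi\colon L\to B$ is the closed subalgebra
\[ Y(\phi,\bg):=\{(\phi\gamma_\bg(l))_{\gamma\in\Gamma}\st l\in L\}
   \leq B^\Gamma. \]
Its restriction to a fixed window is a locally constant function of $\bg$.

Call a finite algebra $B$ \emph{stable} if for every $\phi\colon L\to B$, every
non-empty open subset of $G^m$ has a non-empty open subset on which
$Y(\phi,\cdot)$ is constant. Subalgebras and, by Lemma~\ref{la:L}(2), quotients
of stable algebras are stable. A subvariety is \emph{stable} if its finite
members are.

\subsection{A criterion for generic tuples}

\begin{lemma}\label{la:real}
Let $\Gamma$ act by automorphisms on $M\in\V$. Let $\chi\colon M\to C$ and
$\psi\colon L\to C$ be surjective homomorphisms, and let $T$ be a window. Then
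for some $\bg\in G^m$,
\[ Y(\psi,\bg)|_T=\{(\chi(\gamma a))_{\gamma\in T}\st a\in M\}. \]
\end{lemma}

\begin{proof}
We may assume that $T$ is a ball about $1$. Put
$\chi_T:=(\chi\gamma)_{\gamma\in T}$. Lift $\psi$ to a surjection
$\psi_T=(\psi_\gamma)_{\gamma\in T}\colon L\to\chi_T(M)$ with $\psi_1=\psi$. For
each $i$, lift $\psi_T$ to a surjection $(\psi_T,\psi')$ onto
$(\chi_T,\chi_T\tau_i)(M)$. By Lemma~\ref{la:L}(1), $\psi'=\psi_Tg_i$ for some
$g_i\in G$. Then $\psi_{\gamma\tau_i}=\psi_\gamma g_i$ whenever
$\gamma,\gamma\tau_i\in T$. Hence $\psi_\gamma=\psi\gamma_\bg$ for all
$\gamma\in T$.
\end{proof}

We use Rosendal's criterion \cite[Proposition 3.2]{BMT}. A continuous,
topologically transitive action of a Polish group on a Polish space has a
comeagre orbit if and only if the following holds: for every identity
neighbourhood $V$, every non-empty open set has a non-empty open subset $O$ such
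that $V\cdot O_1$ meets $O_2$ for all non-empty open $O_1,O_2\subseteq O$.

\begin{prop}\label{pr:crit}
If $\V$ is stable, then $G$ has a comeagre orbit on $G^m$.
\end{prop}

\begin{proof}
Suppose $Y(\phi,\bg)=Y(\phi,\bg')$, and let $O_1,O_2$ be neighbourhoods of
$\bg,\bg'$. We show that some $G_\phi$-conjugate of $O_1$ meets $O_2$. This
gives topological transitivity (take $\phi$ trivial) and, by stability, the
condition of the criterion.

The group $\Gamma$ acts through $(\bg,\bg')$ on
\[ M:=\{(l,l')\in L^2\st \phi\gamma_\bg(l)=\phi\gamma_{\bg'}(l')
   \text{ for all }\gamma\}, \]
and both projections $M\to L$ are onto. Choose $\psi$ through which $\phi$
factors, such that $O_1$ contains every $\hh$ with $\psi h_i=\psi g_i$ for all
$i$, and likewise for $O_2$ and $\bg'$. Apply Lemma~\ref{la:real} to
$\psi\times\psi$ on $M$. We obtain a surjection $(\beta,\beta')$ from $L$ onto
$(\psi\times\psi)(M)$ and $\hh\in G^m$ such that
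$(\beta,\beta h_1,\dots,\beta h_m)$ and $(\psi,\psi g_1,\dots,\psi g_m)$ have
the same image, and likewise for $\beta'$ and $\bg'$.

By Lemma~\ref{la:L}(1) there is $k\in G$ with $\beta=\psi k$ and
$\beta h_i=\psi g_ik$ for all $i$. So $k\hh k^{-1}\in O_1$. Similarly
$\beta'=\psi k'$ and $k'\hh k'^{-1}\in O_2$. By the definition of $M$ we have
$\phi k=\phi k'$, that is, $k'k^{-1}\in G_\phi$.
\end{proof}

\subsection{Systems}
A \emph{system} $\P=(\Sigma;P_1,\dots,P_m)$ is a finite non-empty set with
binary relations, each of which projects onto $\Sigma$ in both coordinates. Put
\[ Z(\P):=\{\bp\in\Sigma^\Gamma\st(\bp(\gamma),\bp(\tau_i\gamma))\in P_i
   \text{ for all }\gamma,i\}. \]
Any labelling of a subtree that satisfies these conditions on its edges extends
to an element of $Z(\P)$. A system $\C=(C;R_1,\dots,R_m)$ is \emph{algebraic} if
$C\in\V$ and all $R_i\leq C^2$. For a surjection $\psi\colon L\to C$ we then
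have the open set
\[ [\psi,\C]:=\{\bg\in G^m\st(\psi,\psi g_i)(L)=R_i\text{ for all }i\}. \]

\begin{lemma}\label{la:basic}\mbox{}
\begin{enumerate}
\item Every non-empty open subset of $G^m$ contains a set $[\psi,\C]$, where a
prescribed homomorphism from $L$ factors through $\psi$.
\item The set $[\psi,\C]$ is non-empty, and $Y(\psi,\bg)\subseteq Z(\C)$ for all
its elements $\bg$. If $\pi\colon C\to B$ is a homomorphism and
$Y(\pi\psi,\cdot)$ is constant on $[\psi,\C]$, then its value is $\pi(Z(\C))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The open set contains a set $\{\hh\st\phi h_i=\phi g_i\text{ for all }i\}$.
Take any surjection $\psi$ through which $\phi$, all $\phi g_i$ and the
prescribed map factor, and let $R_i:=(\psi,\psi g_i)(L)$.

(2) The inclusion is clear. Apply Lemma~\ref{la:real} to $M=Z(\C)$, with
$(\delta\ba)(\gamma):=\ba(\gamma\delta)$ and $\chi(\ba):=\ba(1)$. For every
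window $T$ we get $\bg\in[\psi,\C]$ with $Y(\psi,\bg)|_T=Z(\C)|_T$. The
remaining claims follow.
\end{proof}

For a system $\P$ let
$\FP:=(F(\Sigma);\langle P_1\rangle,\dots,\langle P_m\rangle)$. A \emph{cover}
$\lambda\colon\P\to\C$ is a function $\Sigma\to C$ with $\lambda(P_i)=R_i$ for
all $i$. We extend it to a homomorphism $\lambda\colon F(\Sigma)\to C$. By
Lemma~\ref{la:L}(2) there is a surjection $\chi\colon L\to F(\Sigma)$ with
\begin{equation}\label{eq:cover}
 \lambda\chi=\psi\quad\text{and hence}\quad
 \emptyset\neq[\chi,\FP]\subseteq[\psi,\C].
\end{equation}

Let $T$ be a window and $\gamma\in T$. Choose for each letter of $\Sigma$ an
element of $Z(\P)|_T$ with that letter at $\gamma$. This choice extends to a
homomorphism $\sigma\colon F(\Sigma)\to Z(\FP)|_T$ with $\sigma(b)(\gamma)=b$,
which we call a \emph{section at $\gamma$}. Its image contains the constants,
and can be made to contain any one given element of $Z(\P)|_T$.

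\begin{lemma}\label{la:gen}
For every window $T$, the set $Z(\P)|_T$ generates $Z(\FP)|_T$.
\end{lemma}

\begin{proof}
This holds by definition for a single edge. Let $T$ arise from a window $T'$ by
attaching an edge $\varepsilon$ at $\gamma$. By the remark after
Lemma~\ref{la:star}, $Z(\FP)|_T$ is generated by those $\ba$ for which
$\ba|_\varepsilon$ is in $Z(\P)|_\varepsilon$ or is a constant. For such $\ba$,
take a section $\sigma$ at $\gamma$ for the window $\varepsilon$ whose image
contains $\ba|_\varepsilon$. The homomorphism
$\bb\mapsto\bb\cup\sigma(\bb(\gamma))$ on $Z(\FP)|_{T'}$ sends $\ba|_{T'}$ to
$\ba$, and $Z(\P)|_{T'}$ into $Z(\P)|_T$. By induction,
$\ba\in\langle Z(\P)|_T\rangle$.
\end{proof}

\section{Twins of the identity}\label{sec:twins}

A \emph{rule} $I$ on an algebra $B$ is either a subvariety $\W\subseteq\V$ or a
set $\rho\subseteq B^2$. Take a name for each element of $B$. In the second case
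take two additional names for each pair $(q,q')\in\rho$, standing for $q$ and
$q'$. An \emph{expression} is a term in the variable $z$ and the names. It
defines a unary polynomial of $B$. Treating names as variables, we write
$v\equiv v'$ if
\begin{itemize}
\item $\W$ satisfies $v\approx v'$, in the first case;
\item $\V$ satisfies $v\approx v'$ once the two additional names of each pair
are identified, in the second case.
\end{itemize}
An \emph{$I$-twin} is an expression $v\equiv z$. Write $a\to b$ if $b=v(a)$ for
some $I$-twin $v$, and denote this relation by $\tw_B(I)$. It is reflexive and
transitive. Clearly $\tw_B(\rho)$ lies in every congruence containing $\rho$,
and $\tw_B(\W)$ lies in every congruence with quotient in $\W$. A homomorphism
$\pi$ sends $I$-twins to $\pi I$-twins, where $\pi\W:=\W$.

\begin{lemma}\label{la:tw}
Let $I$ be a rule on $B$.
\begin{enumerate}
\item Let $\bar c\equiv\bar c'$ be tuples of expressions without $z$, let
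$\bar c''$ be a mixture of them, and let $t$ be a term. If $a\to t(\bar c)$ and
$a\to t(\bar c')$, then $a\to t(\bar c'')$.
\item The relation $\tw_B(I)$ is a congruence.
\item A surjective homomorphism $\pi\colon B\to C$ maps each class of $\tw_B(I)$
onto a class of $\tw_C(\pi I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v,v'$ be twins witnessing the hypotheses, and apply \eqref{eq:star} to
$t$. Put $w_j:=u_j(\bar c',v'(z))$ if $\xi_j$ is a variable whose entry in
$\bar c''$ is taken from $\bar c'$, and $w_j:=u_j(\bar c,v(z))$ otherwise. Then
$w_j\equiv u_j(\bar c,z)$, so $s(w_1,\dots,w_l)$ is a twin. It sends $a$ to
$s(\xi(\bar c''))=t(\bar c'')$.

(2) Let $b=v(a)$ for a twin $v$. For compatibility, take a term $t(y_0,\bar y)$
and a tuple $\bar c$ in $B$, and apply \eqref{eq:star} to $t$. Put
$w_j:=v(u_j(a,\bar c,z))$ if $\xi_j=y_0$, and $w_j:=u_j(a,\bar c,z)$ otherwise.
Then $s(w_1,\dots,w_l)$ is a twin sending $t(a,\bar c)$ to $t(b,\bar c)$.

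For symmetry, write $v=t(z,\bar p)$, where $\bar p$ lists the names in $v$, and
apply \eqref{eq:star} to $t(y_0,\bar y)$. Let $J:=\{j\st\xi_j=y_0\}$. Write
$s(z;\bar c)$ for $s$ with $z$ in all positions in $J$ and $\bar c$ in the
others. For $j\notin J$ put $c_j:=\xi_j(\bar p)$ and $d_j:=u_j(a,\bar p,a)$.
Since $a\equiv v(a)$, we have $d_j\equiv c_j$. Hence
$s(z;\bar d)\equiv s(z;\bar c)\equiv v$ is a twin. So $b\to s(v(a);\bar d)$,
while $b=s(a;\bar c)$. By (1), $b\to s(a;\bar d)$.

For $j\in J$ we have $u_j(z,\bar p,z)\equiv u_j(z,\bar p,v(z))\equiv z$, so
$a\to u_j(a,\bar p,a)$. By compatibility,
\[ s(a;\bar d)\to s\bigl(u_1(a,\bar p,a),\dots,u_l(a,\bar p,a)\bigr)=a. \]
Thus $b\to a$.

(3) Lift the parameters of a twin.
\end{proof}

Define a congruence $\theta_B$ by declaring $(q,q')\in\theta_B$ if
\begin{equation}\label{eq:theta}
 t(\cdot,q)=\id\iff t(\cdot,q')=\id
 \quad\text{for all binary polynomials $t$ of $B$.}
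\end{equation}
Recall that a congruence $\nu$ is \emph{abelian} if
$t(\bar a,\bar c)=t(\bar a',\bar c)$ implies
$t(\bar a,\bar c')=t(\bar a',\bar c')$ for all polynomials $t$ and all
$\bar a\mathrel\nu\bar a'$, $\bar c\mathrel\nu\bar c'$.

\begin{lemma}\label{la:theta}\mbox{}
\begin{enumerate}
\item We have $\tw_B(\rho)=0$ if and only if $\rho\subseteq\theta_B$.
\item \textup{(Rectangularity)} If $\bar c\mathrel{\theta_B}\bar c'$ and a
polynomial has the same value at $\bar c$ and $\bar c'$, then it has this value
at all their mixtures.
\item If $B$ is finite, every minimal congruence $\mu\leq\theta_B$ is abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\rho\subseteq\theta_B$, apply \eqref{eq:theta} to one pair at a time.
Conversely, let $\tw_B(\rho)=0$, let $(q,q')$ or $(q',q)$ be in $\rho$, and let
$t(\cdot,q)=\id$. For $a\in B$, the polynomial $t(t(a,y),y')$ has value
$t(a,q')$ at both $(q,q')$ and $(q',q)$. By Lemma~\ref{la:tw}(1) this is also
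its value at $(q,q)$, which is $a$.

(2) Apply Lemma~\ref{la:tw}(1) with $I=\theta_B$.

(3) By \cite[Theorem 7.2]{HM:SFA}, a non-abelian minimal congruence of a finite
algebra contains a $2$-snag. This is a pair $a\neq b$ with $f(b,b)=b$ and
$f(a,b)=f(b,a)=f(a,a)=a$ for some polynomial $f$. That contradicts (2).
\end{proof}

By (1), a surjective homomorphism $B\to C$ maps $\theta_B$ into $\theta_C$.
Also, if $B\leq\prod_jB_j$, then pairs that are $\theta_{B_j}$-related in each
coordinate $j$ lie in $\theta_B$.

\section{The central case}\label{sec:central}

The trivial variety is stable. By local finiteness, every finite member of the
join of a chain of subvarieties of $\V$ lies in one of them. So Zorn's Lemma
provides a \emph{maximal stable subvariety} $\W$, which we fix from now on. Our
aim is to show that $\W=\V$.

Call $\W$ \emph{twin-closed} if it contains every finite $C$ with $\tw_C(\W)=0$.
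In that case, by Lemma~\ref{la:tw}(3), $C/\tw_C(\W)$ is the largest quotient in
$\W$ of any finite $C$. Call a congruence $\nu$ of $B$ \emph{$\W$-central} if
$v(a,\bar p)=v(a,\bar p')$ whenever $\W$ satisfies $v(z,\bar y)\approx z$,
$a\in B$ and $\bar p\mathrel\nu\bar p'$.

\begin{prop}\label{pr:central}
Let $\nu$ be a congruence of a finite algebra $B$ with $B/\nu\in\W$. Then $B$ is
stable in each of the following cases:
\begin{enumerate}
\item[(a)] $\tw_B(\W)=0$, and $\nu$ is abelian and contained in $\theta_B$;
\item[(b)] $\W$ is twin-closed and $\nu$ is $\W$-central.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\phi\colon L\to B$ and a non-empty open subset of $G^m$. Shrink this set
so that the trace of $\phi$ modulo $\nu$ is constant on it. By
Lemma~\ref{la:basic}(1) and \eqref{eq:cover} for the identity cover, we may
assume that it is $[\chi,\FP]$, and that $\phi=\lambda\chi$ for a homomorphism
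$\lambda\colon F(\Sigma)\to B$.

Let $\omega_i$ map $\langle P_i\rangle$ onto its largest quotient in $\W$.
Choose a non-empty open $O\subseteq[\chi,\FP]$ on which the maps $\chi g_i$ do
not depend on $\bg$, and the trace of $(\omega_i(\chi,\chi g_i))_{i\in[m]}$ is
constant. We show that $Y(\phi,\bg')|_T\subseteq Y(\phi,\bg)|_T$ for all
$\bg,\bg'\in O$ and all windows $T$.

Put $H:=Z(\FP)|_T$ and $N:=Y(\phi,\bg)|_T\leq\lambda(H)$. By
Lemma~\ref{la:basic}(2),
\begin{equation}\label{eq:meet}
 \text{every element of $\lambda(H)$ is $\nu$-related to an element of $N$.}
\end{equation}
Let $\omega$ be the homomorphism on $H$ that applies the appropriate $\omega_i$
on every edge of $T$. Given $\bb\in Y(\chi,\bg')|_T$, the choice of $O$ provides
$\ba\in Y(\chi,\bg)|_T$ with $\omega(\ba)=\omega(\bb)$. We have
$\lambda(\ba)\in N$ and must show $\lambda(\bb)\in N$.

List $Z(\P)|_T$ as $\bp_1,\dots,\bp_k$. By Lemma~\ref{la:gen}, $\ba$ is a term
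in these. Applying \eqref{eq:star} to this term, with $z=\ba$ and with $z=\bb$,
gives
\begin{equation}\label{eq:ab}
 \ba=s(\ba_1,\dots,\ba_l),\quad \bb=s(\bb_1,\dots,\bb_l),\quad
 \omega(\ba_j)=\omega(\bb_j),
\end{equation}
where $\bb_j\in H$, and each $\ba_j$ is in $Z(\P)|_T$ or is a constant.

\medskip\noindent\textbf{Case (a).}
Here $B$ satisfies every identity of $\W$ one side of which is a variable. For
$\gamma\in T$, the terms $\ba_j(\gamma),\bb_j(\gamma)\in F(\Sigma)$ are equal in
$\W$. So $\lambda(\bb_j)=\lambda(\ba_j)$ whenever $\ba_j\in Z(\P)|_T$.

To handle the constants, we first show that
\begin{equation}\label{eq:w}
 \text{if $\W$ satisfies $w(\bar y)\approx e_i$ and
 $\bar a\mathrel\nu\bar a'$, then $w(\bar a)=w(\bar a')$.}
\end{equation}
Take $s',u'_j,\xi'_j$ for $w$ as in \eqref{eq:star}. Then $\W$ satisfies
$u'_j(\bar y,w(\bar y'))\approx\xi'_j$. So the tuple
$\bar b:=(u'_j(\bar a,w(\bar a')))_j$ agrees with $\xi'(\bar a)$ where $\xi'_j$
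is a variable, and is $\nu$-related to it elsewhere. Thus $\xi'(\bar a)$ is a
mixture of the $\nu$-related tuples $\bar b$ and $\xi'(\bar a')$. At both of
these $s'$ has value $w(\bar a')$, so rectangularity gives \eqref{eq:w}.

Now let $\ba_j$ be a constant. Write $\bb_j=r(\bp_1,\dots,\bp_k)$ for a term
$r$, and choose $\bn_i\in N$ with $\bn_i\mathrel\nu\lambda(\bp_i)$. Fix
$\gamma\in T$. Let $\lambda_i\colon\Sigma\to B$ send the letter $\bp_i(\gamma)$
to $\bn_i(\gamma)$ and agree with $\lambda$ elsewhere. By \eqref{eq:w} for the
term $\bb_j(\gamma)$, the value of $r$ at
$(\lambda_i\bp_1(\gamma),\dots,\lambda_i\bp_k(\gamma))$ is
$\lambda\bb_j(\gamma)$ for every $i$. The $i$-th of these tuples has $i$-th
entry $\bn_i(\gamma)$. Repeated use of rectangularity gives
$\lambda(\bb_j)=r(\bn_1,\dots,\bn_k)\in N$.

By \eqref{eq:ab} we now have a term $t(\bar y,\bar y')$ with
$\lambda(\ba)=t(\bar a,\bar e)$ and $\lambda(\bb)=t(\bar a,\bar c)$. Here
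$\bar a$ is a tuple in $\lambda(H)$, and $\bar e,\bar c$ are $\nu$-related
tuples in $N$. Take new $s',u'_j,\xi'_j$ for $t$ as in \eqref{eq:star}, and
$\bar a^*$ in $N$ with $\bar a^*\mathrel\nu\bar a$. The tuple
$\bar d:=(u'_j(\bar a^*,\bar e,\lambda(\ba)))_j$ lies in $N$ and is
$\nu$-related to $\xi'(\bar a,\bar e)$. At both tuples $s'$ has value
$\lambda(\ba)$.

Obtain a polynomial $f(\bar y')$ from $s'(\xi'(\bar a,\bar y'))$ by putting
$d_j$ in each position $j$ for which $\xi'_j$ is among $\bar y$. Rectangularity
gives $f(\bar e)=t(\bar a,\bar e)$. Since $\nu$ is abelian,
$f(\bar c)=t(\bar a,\bar c)=\lambda(\bb)$. All parameters of $f$ are in $N$, so
$\lambda(\bb)\in N$.

\medskip\noindent\textbf{Case (b).}
We move $\bb_j$ to $\ba_j$ by $\W$-twins of $H$, one edge at a time. Such moves
preserve $\omega$. As $\W$ is twin-closed, for every edge $\varepsilon$ there is
a $\W$-twin $v(z,\bar p)$ of $H|_\varepsilon$ sending $\bb_j|_\varepsilon$ to
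$\ba_j|_\varepsilon$. For the first edge, lift it to $H$ arbitrarily.

Suppose that $\bb_j$ and $\ba_j$ already agree on a window $T'$, and that
$\varepsilon$ is attached to $T'$ at $\gamma$. Take a section $\sigma$ at
$\gamma$ for $T'$ whose image contains $\ba_j|_{T'}$. Extend each parameter $p$
to $T'$ by $\sigma(p(\gamma))$, and then to an element of $H$. The lifted twin
corrects $\bb_j$ on $\varepsilon$. On $T'$ its value is
\[ \sigma\bigl(v(\bb_j(\gamma),\bar p(\gamma))\bigr)
   =\sigma(\ba_j(\gamma))=\ba_j|_{T'}. \]

Thus $(\ba_j,\bb_j)\in\tw_H(\W)$ for all $j$. By \eqref{eq:ab} and
Lemma~\ref{la:tw}(2), $\lambda(\bb)$ is the image of $\lambda(\ba)$ under a
$\W$-twin with parameters in $\lambda(H)$. By \eqref{eq:meet} and centrality we
may take these parameters in $N$. So $\lambda(\bb)\in N$.
\end{proof}

\begin{cor}\label{cor:central}
If a finite algebra $S$ has a $\W$-central congruence $\mu$ with $S/\mu\in\W$,
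then $S\in\W$.
\end{cor}

\begin{proof}
For any finite $S$, each finite member of the variety generated by $\W$ and $S$
is a quotient of a subalgebra of $B_0\times S^k$ for some finite $B_0\in\W$ and
some $k$. By the maximality of $\W$,
\begin{equation}\label{eq:max}
 \text{if all these algebras $B_0\times S^k$ are stable, then $S\in\W$.}
\end{equation}
So the corollary follows from Proposition~\ref{pr:central}(b) with
$\nu=0\times\mu^k$, once we know that $\W$ is twin-closed.

Suppose it is not, and take $S\notin\W$ of least size with $\tw_S(\W)=0$. Its
proper quotients are in $\W$, so it has a least non-zero congruence $\mu$, and
$S/\mu\in\W$. Some identity $t\approx t'$ of $\W$ fails in $S$, say
$q:=t(\bar p)\neq t'(\bar p)=:q'$. Every $\{(q,q')\}$-twin can be written as a
$\W$-twin, so $(q,q')\in\theta_S$. Hence $\mu\leq\theta_S$, and $\mu$ is abelian
by Lemma~\ref{la:theta}(3). Now Proposition~\ref{pr:central}(a) and
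\eqref{eq:max} give $S\in\W$, a contradiction.
\end{proof}

\section{The non-central case}\label{sec:noncentral}

Assume for a contradiction that $\W\neq\V$. Fix a finite $S\notin\W$ for which
$(|S|,|S/\theta_S|)$ is lexicographically least. Its proper subalgebras and
quotients are in $\W$. So $S$ has a least non-zero congruence $\mu$, which is
not $\W$-central by Corollary~\ref{cor:central}. Put
\[ \alpha:=\begin{cases}\theta_S&\text{if }\theta_S\neq0,\\
   \mu&\text{if }\theta_S=0.\end{cases} \]
A \emph{point} of an algebra $B$ is a surjective homomorphism
$\phi\colon B\to S$. Its \emph{index} is the congruence $\phi^{-1}(\alpha)$. Any
family of points splits into \emph{blocks} according to their indices.

\subsection{Independence of blocks}

\begin{lemma}\label{la:collapse}
Let $I$ be $\W$, or $\{(q,q')\}$ for some $(q,q')\in S^2\setminus\alpha$. For
all $(a,b)\in\mu$ there is an $I$-twin $v$ of $S$ with $v(a)=v(b)$.
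\end{lemma}

\begin{proof}
Let $S_k\leq S^k$ consist of the tuples whose entries lie in one $\mu$-class.
Transfer $I$ to $S_k$ by the diagonal embedding, and let $\beta:=\tw_{S_2}(I)$.
We claim that the diagonal of $S_2$ is not a union of $\beta$-classes. For
$I=\W$ this just says that $\mu$ is not $\W$-central. For $I=\{(q,q')\}$ it then
suffices to prove that $S':=S_2/\beta$ is in $\W$, since this gives
$\tw_{S_2}(\W)\leq\beta$.

By Lemma~\ref{la:theta}(1), $\tw_S(I)\geq\mu$. By Lemma~\ref{la:tw}(3), every
$\beta$-class contains a pair whose first entry is in a fixed transversal of
$\tw_S(I)$. So $|S'|\leq|S|$, and the inequality is strict unless
$\tw_S(I)=\mu$. In the latter case $(q,q)$ and $(q',q')$ have distinct images in
$S'$. These images are $\theta_{S'}$-related, by Lemmas~\ref{la:tw}(3)
and~\ref{la:theta}(1). If $\theta_S=0$, it follows that
$|S'/\theta_{S'}|<|S|=|S/\theta_S|$. If $\theta_S\geq\mu$, the kernel of
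$S_2\to S/\theta_S$ lies in $\theta_{S_2}$. Then $S'/\theta_{S'}$ is a quotient
of $S/\theta_S$ that identifies the distinct classes of $q$ and $q'$. In all
cases $S'\in\W$ by the choice of $S$, proving the claim.

Let $\eta$ be the union of the $\beta$-classes that meet the diagonal. It is a
reflexive and symmetric subalgebra of $S_2$. To see that it is transitive, let
$(a,b),(b,c)\in\eta$. By Lemma~\ref{la:tw}(3), a twin of $S_3$ sends $(a,b,c)$
to some $(a',a',c')$, and then $(a',c')\in\eta$. Using the embedding
$(y,y')\mapsto(y,y,y')$ of $S_2$ in $S_3$, a further twin sends $(a',a',c')$ to
a diagonal triple. Hence $(a,c)\in\eta$. So $\eta$ is a congruence, non-zero by
the claim, and $\eta=\mu$.

Thus for distinct $a\mathrel\mu b$ we have $v(a,\bar p)=v(b,\bar p')$ with
$\bar p\mathrel\mu\bar p'$, where $v(z,\bar y)$ is an $I$-twin whatever is
substituted for $\bar y$. If $\theta_S\neq0$, rectangularity gives
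$v(a,\bar p)=v(b,\bar p)$. If $\theta_S=0$, then $\mu\leq\tw_S(\{(a,b)\})$. A
twin sending $p_i$ to $p'_i$ yields a polynomial $f_i$ with $f_i(a)=p_i$ and
$f_i(b)=p_i'$: evaluate it at $p_i$, and let the additional name for $b$ vary.
Then $v(z,f_1(z),f_2(z),\dots)$ is the required twin.
\end{proof}

For a non-empty set $\Phi$ of points of $B$ with a common index, put
$\rho_\Phi:=\bigcap_{\phi\in\Phi}\phi^{-1}(\theta_S)$. By
Lemma~\ref{la:theta}(1), every $\rho_\Phi$-twin $v$ satisfies $\phi v=\phi$ for
all $\phi\in\Phi$.

\begin{lemma}\label{la:simul}
Let $\Psi$ be a set of points of a finite algebra $B$, and let $a,b\in B$
satisfy $\psi(a)\mathrel\mu\psi(b)$ for all $\psi\in\Psi$. Let $I$ be $\W$, or
$\rho_\Phi$ where the index of $\Phi$ is not the index of any member of $\Psi$.
Then some $I$-twin $v$ satisfies $\psi v(a)=\psi v(b)$ for all $\psi\in\Psi$.
\end{lemma}

\begin{proof}
For $I=\W$, lift the twins from Lemma~\ref{la:collapse} for one $\psi$ after
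another, and compose them. Equalities already achieved persist. Applying
Lemma~\ref{la:tw}(2),(3) to the image of $B$ in $S^\Psi$, we also obtain:
\begin{equation}\label{eq:move}
 \text{some $\W$-twin sends $a$ to an element that agrees with $b$ on $\Psi$.}
\end{equation}

For $I=\rho_\Phi$ the same composition works, provided that $\rho_\Phi$ is not
contained in the index $\kappa'$ of any $\psi\in\Psi$. Let $\kappa$ be the index
of $\Phi$. As $\kappa\neq\kappa'$ have equally many classes, there is
$(q,q')\in\kappa\setminus\kappa'$. If $\theta_S\neq0$, then $\rho_\Phi=\kappa$
and we are done. Otherwise $\alpha=\mu$, and by \eqref{eq:move} a $\W$-twin
sends $q'$ to some $q''$ that agrees with $q$ on $\Phi$. Since $B/\kappa'\in\W$,
we have $q'\mathrel{\kappa'}q''$. So $(q,q'')\in\rho_\Phi\setminus\kappa'$.
\end{proof}

\begin{lemma}\label{la:indep}
Let $\Phi_1,\dots,\Phi_r$ be the blocks of a set of points of a finite algebra
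$B$. Let $\phi_0\colon B\to B_0\in\W$ be a homomorphism through which all these
points factor modulo $\mu$. Suppose that $b_0,\dots,b_r\in B$ satisfy
$\phi(b_i)\mathrel\mu\phi(b_0)$ for all $i\in[r]$ and $\phi\in\Phi_i$. Then some
$b\in B$ agrees with $b_0$ on $\phi_0$, and with $b_i$ on $\Phi_i$ for every
$i\in[r]$.
\end{lemma}

\begin{proof}
By \eqref{eq:move} we may replace each $b_i$ by the image of $b_0$ under a
$\W$-twin. So assume $\phi_0(b_i)=\phi_0(b_0)$. By induction let $b'$ be as
required on $\phi_0,\Phi_1,\dots,\Phi_{r-1}$, and let $\pi\colon B\to B'$ be the
surjection given by these maps together. By Lemma~\ref{la:simul},
$\pi v(b')=\pi v(b_r)$ for some $\rho_{\Phi_r}$-twin $v$. By
Lemma~\ref{la:tw}(2),(3), some $\rho_{\Phi_r}$-twin sends $b_r$ to an element
$b$ with $\pi(b)=\pi(b')$. This $b$ still agrees with $b_r$ on $\Phi_r$.
\end{proof}

It remains to control a single block.

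\begin{prop}\label{pr:block}
Let $\phi\colon L\to S^r$ be a tuple of points with common index $\kappa$. Let
$O\subseteq G^m$ be a non-empty open set on which the trace of $L\to L/\kappa$
is constant, so that $\Delta:=\{\delta\in\Gamma\st\delta_\bg(\kappa)=\kappa\}$
does not depend on $\bg\in O$. Then $Y(\phi,\cdot)|_\Delta$ is constant on a
non-empty open subset of $O$.
\end{prop}

We may assume that $\Delta\neq1$, that $O=[\psi,\C]$, and that $\phi$ factors
through $\psi$. We regard $\phi$ and $\kappa$ as defined on $C$. By
Lemma~\ref{la:basic}(2), for $\delta\in\Delta$ and $\ba\in Z(\C)$, the classes
$\ba(1)/\kappa$ and $\ba(\delta)/\kappa$ determine each other.

Let $U$ be the union of the paths from $1$ to the elements of $\Delta$. Then
\begin{equation}\label{eq:markov}
 \text{for $\gamma\in U$ and $\ba\in Z(\C)$, the value $\ba(\gamma)$ determines
 $\ba(1)/\kappa$.}
\end{equation}
Indeed, let $\gamma$ lie on the path from $1$ to $\delta\in\Delta$, and let
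$\ba(\gamma)=\bb(\gamma)$. Some element of $Z(\C)$ agrees with $\ba$ from $1$ to
$\gamma$, and with $\bb$ from $\gamma$ to $\delta$. Comparing it with $\bb$
gives $\ba(1)\mathrel\kappa\bb(1)$.

The two possibilities for $\theta_S$ are treated in the next two subsections.

\subsection{Rigid blocks}\label{sec:rigid}

\begin{proof}[Proof of Proposition~\ref{pr:block} for $\theta_S\neq0$]
Put $R_{\tau_i}:=R_i$ and $R_{\tau_i^{-1}}:=R_i^{-1}$. Consider all families $f$
of functions $f_\tau\colon C\to C$, for
$\tau\in\{\tau_1^{\pm1},\dots,\tau_m^{\pm1}\}$, such that the graph of $f_\tau$
is contained in $R_\tau$. For each such $f$ and each $c\in C$, label $\Gamma$ by
\[ 1\mapsto(c,f,1),\qquad
   d_k\cdots d_1\mapsto(f_{d_k}\cdots f_{d_1}(c),f,d_k) \]
for reduced words $d_k\cdots d_1$. Let $\Sigma$ be the set of all labels, and
$P_i$ the set of all pairs of labels on edges $(\gamma,\tau_i\gamma)$, that
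occur in these labellings. This is a system $\P$, and the first projection is a
cover $\lambda\colon\P\to\C$. Take $\chi$ as in \eqref{eq:cover}.

Let $T\subseteq U$ be a window and $\bp\in Z(\P)|_T$. We claim that for some
$\gamma\in T$, no other element of $Z(\P)|_T$ has the letter $\bp(\gamma)$ at
$\gamma$. A letter $(c,f,d)$ at $\gamma$ forces the letter $(f_\tau(c),f,\tau)$
at $\tau\gamma$ for each $\tau\neq d^{-1}$. If $d\neq1$, the letter at
$d^{-1}\gamma$ does not have last entry $d^{-1}$. Start anywhere in $T$, and
step from $\gamma$ to $d^{-1}\gamma$ as long as $d\neq1$ and
$d^{-1}\gamma\in T$. This walk never backtracks, so it stops. The letter at its
last vertex forces all letters on $T$, as claimed.

Let $\bg\in[\chi,\FP]$. As $\chi$ is onto, there is $\ba\in Y(\chi,\bg)|_T$ with
$\ba(\gamma)=\bp(\gamma)$. By Lemma~\ref{la:gen},
$\ba=t(\bp,\bq_1,\dots,\bq_k)$, where the $\bq_i$ are the other elements of
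$Z(\P)|_T$. Evaluating at $\gamma$ shows that $\V$ satisfies
\[ t(z,\bq_1(\gamma),\dots,\bq_k(\gamma))\approx z, \]
because the free generator $\bp(\gamma)$ differs from all $\bq_i(\gamma)$.

Take a section $\sigma$ at $\gamma$, and put $\bq_i^*:=\sigma(\bq_i(\gamma))$.
Let $\delta\in\Delta\cap T$, and let $\pi\colon Z(\FP)|_T\to S$ be evaluation at
$\delta$ followed by $\lambda$ and a component of $\phi$. By the identity above,
$t(\cdot,\pi\bq_1^*,\dots,\pi\bq_k^*)=\id$. By \eqref{eq:markov} we have
$\lambda\bq_i(\delta)\mathrel\kappa\lambda\bq_i^*(\delta)$, that is,
$\pi\bq_i\mathrel{\theta_S}\pi\bq_i^*$. So
$t(\cdot,\pi\bq_1,\dots,\pi\bq_k)=\id$ by \eqref{eq:theta}, and
$\pi(\ba)=\pi(\bp)$.

Hence $Y(\phi,\bg)|_{\Delta\cap T}$ contains
$\phi\lambda(Z(\P))|_{\Delta\cap T}$. By Lemma~\ref{la:gen} it is the subalgebra
generated by this set. As $T$ was arbitrary, $Y(\phi,\cdot)|_\Delta$ is constant
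on $[\chi,\FP]$.
\end{proof}

\subsection{Finite blocks}\label{sec:finite}
In this subsection $\theta_S=0$, so $\alpha=\mu$. By an \emph{index} of a finite
algebra $B$ we now mean any congruence $\iota$ with $B/\iota\cong S/\mu$. Call
$(Q,\iota)$ \emph{pure} if $Q$ is a quotient of a finite algebra $\tilde Q$
whose elements are separated by a non-empty set of points, all having the
preimage of $\iota$ as index.

For an index $\iota$ of $B$ there is a least congruence $\eta\leq\iota$ for
which $(B/\eta,\iota/\eta)$ is pure. Indeed, $\eta=\iota$ qualifies. If
$\eta_1,\eta_2$ qualify, with witnesses $\tilde Q_1,\tilde Q_2$, then the
algebra of pairs in $\tilde Q_1\times\tilde Q_2$ lying over a common element of
$B$ is a witness for $\eta_1\cap\eta_2$. We write $B[\iota]$ for this largest
pure quotient. Every point of $B$ with index $\iota$ factors through it.

\begin{lemma}\label{la:pure}
Let $(Q,\iota)$ be pure.
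\begin{enumerate}
\item For $\rho\subseteq\iota$, the congruence generated by $\rho$ is
$\tw_Q(\rho)$.
\item If $\eta\leq\iota$ is a congruence, then all $\eta$-classes within one
$\iota$-class have the same size.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that $a\to b$ for the rule $\{(a,b)\}$ whenever
$a\mathrel\iota b$. We may assume $Q=\tilde Q$. Suppose $a\to a'$, and that
$\phi'(a')\neq\phi'(b)$ for one of the separating points $\phi'$. Since
$\theta_S=0$, the twins of this pair in $S$ are transitive on every $\mu$-class.
So some $\{(a',b)\}$-twin sends $a'$ to an element that agrees with $b$ on
$\phi'$. It changes nothing on the points where $a'$ and $b$ already agree. It
can be written as an $\{(a,b)\}$-twin, because $a'$ and $b$ are values of
equivalent expressions. Repeating this step, we reach $b$.

(2) First let $Q=\tilde Q$, with separating points $\phi_1,\dots,\phi_k$. Let
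$Q_j$ be the image of $Q$ in $Q/\eta\times S^j$ given by the first $j$ points.
If $Q_j\to Q_{j-1}$ identifies two elements, then the twins of this pair fix the
image in $Q_{j-1}$ and move the last coordinate through its whole $\mu$-class.
So either $Q_j\to Q_{j-1}$ is bijective, or all its fibres are full
$\mu$-classes. In both cases the size of a fibre depends only on its
$\iota$-class. Multiplying over $j$ proves the claim. For general $Q$, apply
this to $\tilde Q\to Q/\eta$ and to $\tilde Q\to Q$, and divide.
\end{proof}

For a surjection $\pi\colon R\to C$ of finite algebras and an index $\iota$ of
$C$, write $R[\iota]:=R[\pi^{-1}\iota]$. Purity passes to quotients by
congruences below the index. So $\pi$ induces a surjection
$R[\iota]\to C[\iota]$, whose kernel is generated by the image of $\ker\pi$.

\begin{lemma}\label{la:lift}
Let $c\in C$. For each index $\iota$ of $C$, let $q_\iota\in R[\iota]$ have the
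same image in $C[\iota]$ as $c$. Then some $a\in\pi^{-1}(c)$ has image $q_\iota$
in $R[\iota]$ for every $\iota$.
\end{lemma}

\begin{proof}
Take $a\in\pi^{-1}(c)$ and one index $\iota$. We correct the image of $a$ in
$R[\iota]$ without changing $\pi(a)$ or the images in $R[\iota']$ for
$\iota'\neq\iota$. By Lemmas~\ref{la:pure}(1) and~\ref{la:tw}(3), a
$(\ker\pi)$-twin sends $a$ to some $b\in\pi^{-1}(c)$ with image $q_\iota$.

Form the fibre product $\tilde R$ of $R$ with witnesses for the purity of all
$R[\iota']$, including $R[\iota]$. The separating points of each witness give a
block $\Phi_{\iota'}$ of points of $\tilde R$. Lifts of $a$ and $b$ to
$\tilde R$ have $\mu$-related values at all these points. Apply
Lemma~\ref{la:simul} with $I=\rho_{\Phi_\iota}$, and pass back to $R$. We obtain
a polynomial $f$ of $R$ that induces the identity on $R[\iota]$, such that
$f(a)$ and $f(b)$ have equal images in $R[\iota']$ for all $\iota'\neq\iota$.

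The twins of $(f(a),f(b))$ therefore act trivially on $C$ and on these
$R[\iota']$. By Lemma~\ref{la:pure}(1), one of them sends $a$ to an element with
image $q_\iota$ in $R[\iota]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:block} for $\theta_S=0$]
Let $d:=(\max_i|R_i|)!$. For $B\in\{C,R_1,\dots,R_m\}$ and each index $\iota$ of
$B$, choose a set $\Omega(B,\iota)$ with a map onto $B[\iota]$, under which an
element of an $\iota$-class of size $k$ in $B[\iota]$ has exactly $d/k$
preimages. Let $B^\sharp$ be the set of all $(b,(o_\iota)_\iota)$, where
$b\in B$ and each $o_\iota\in\Omega(B,\iota)$ lies over the image of $b$. We
call $o_\iota$ the \emph{$\iota$-decoration}.

Let $\pi\colon R_i\to C$ be one of the two projections, and $\iota$ an index of
$C$. By Lemma~\ref{la:pure}(2), the sets $\Omega(R_i,\pi^{-1}\iota)$ and
$\Omega(C,\iota)$ have equally many elements over each element of $C[\iota]$.
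Fix a bijection between them over $C[\iota]$. Together with $\pi$, these
bijections define a map $R_i^\sharp\to C^\sharp$. It is onto by
Lemma~\ref{la:lift}. Let $\Sigma:=C^\sharp$, and let $P_i\subseteq\Sigma^2$ be
the image of $R_i^\sharp$ under the two maps so obtained. This is a system $\P$,
and forgetting decorations is a cover $\lambda\colon\P\to\C$. Take $\chi$ as in
\eqref{eq:cover}.

For $\gamma\in U$, by \eqref{eq:markov} the assignment
$\ba(\gamma)\mapsto\ba(1)/\kappa$ for $\ba\in Z(\C)$ is a surjective
homomorphism $C\to C/\kappa$. Its kernel $\kappa_\gamma$ is an index of $C$, and
$\kappa_\delta=\kappa$ for $\delta\in\Delta$. For an edge
$(\gamma,\tau_i\gamma)$ of $U$, the indices $\kappa_\gamma$ and
$\kappa_{\tau_i\gamma}$ pull back along the respective projections to the same
index of $R_i$. So for $\bp\in Z(\P)$, the $\kappa_\gamma$-decoration of
$\bp(\gamma)$ and the $\kappa_{\tau_i\gamma}$-decoration of $\bp(\tau_i\gamma)$
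determine each other. It follows that $\bp(1)$ determines the
$\kappa$-decoration of $\bp(\delta)$, and hence $\phi\lambda(\bp(\delta))$, for
every $\delta\in\Delta$.

Thus $\phi\lambda(Z(\P))|_\Delta$ is finite, and generates a finite subalgebra
$N$ of $(S^r)^\Delta$. Since $N$ is closed, Lemma~\ref{la:gen} gives
$Y(\phi,\bg)|_\Delta\subseteq N$ for all $\bg\in[\chi,\FP]$. Subsets of $N$ are
determined by their restrictions to one finite subset of $\Delta$. So
$Y(\phi,\cdot)|_\Delta$ is locally constant on $[\chi,\FP]$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
We show that $B_0\times S^k$ is stable for all finite $B_0\in\W$ and all $k$. By
\eqref{eq:max} this contradicts $S\notin\W$. Hence $\W=\V$, and
Proposition~\ref{pr:crit} gives a comeagre orbit on $G^m$, where $m$ was
arbitrary.

Let $\phi=(\phi_0,\dots,\phi_k)\colon L\to B_0\times S^k$, and let
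$O\subseteq G^m$ be non-empty and open. Any $\phi_j$ with $j\geq1$ that is not
onto has its image in $\W$ and can be absorbed in $\phi_0$. Enlarging $\phi_0$
further, we may assume that $\phi_1,\dots,\phi_k$ are points which factor
through $\phi_0$ modulo $\mu$. Shrink $O$ so that $Y(\phi_0,\cdot)$ is constant
on it.

Partition $[k]\times\Gamma$ into blocks according to the indices of the points
$\phi_j\gamma_\bg$. This partition is determined by $Y(\phi_0,\bg)$, so it does
not depend on $\bg\in O$. Apply Lemma~\ref{la:indep} to finite quotients of $L$
and use compactness. It follows that an element of $(B_0\times S^k)^\Gamma$ lies
in $Y(\phi,\bg)$ if and only if
\begin{itemize}
\item its $B_0$-part lies in $Y(\phi_0,\bg)$,
\item its other entries lie in the $\mu$-classes prescribed by that part, and
\item its restriction to each block lies in the restriction of $Y(\phi,\bg)$ to
that block.
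\end{itemize}

Right translation by $\Gamma$ preserves $Y(\phi,\bg)$ and permutes the blocks.
So it suffices to make the restriction of $Y(\phi,\cdot)$ constant on each of
the finitely many blocks containing some $(j,1)$. Fix such a block. Let $\kappa$
be its index, and $\Delta$ the stabiliser of $\kappa$ in $\Gamma$. The block is
$\bigcup_{i\in J}\{i\}\times\gamma_i\Delta$ for some $J\subseteq[k]$ and
$\gamma_i\in\Gamma$. Shrink $O$ so that the tuple of points
$\phi':=(\phi_i(\gamma_i)_\bg)_{i\in J}$ does not depend on $\bg$. The
restriction of $Y(\phi,\bg)$ to the block is then $Y(\phi',\bg)|_\Delta$. By
Proposition~\ref{pr:block} it is constant on a non-empty open subset of $O$.
Treating these blocks in turn finishes the proof.
\end{proof}

\section{Open Questions}

The example after Theorem~\ref{thm:sub} leaves open whether the full
automorphism group of $\DD$ in that theorem always has an open subgroup with
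ample generics. One can ask the same for $\omega$-categorical Boolean powers
filtered along closed sets rather than points.

We have not settled the question in \cite{MR:AG} on the free algebra of
countable rank in the variety generated by $\AA$. Our argument relies on
condition (G2), which comes from the isomorphism between a filtered Boolean
power and its square. Is there a substitute for it for free algebras?

\begin{thebibliography}{99}

\bibitem{BMT}
I.~Ben~Yaacov, J.~Melleray and T.~Tsankov.
Metrizable universal minimal flows of Polish groups have a comeagre orbit.
\emph{Geom. Funct. Anal.}, 27:67--77, 2017.

\bibitem{BS:CUA}
S.~Burris and H.P.~Sankappanavar.
\emph{A course in universal algebra}. Springer, 1981.

\bibitem{Do:STRP}
M.~Doucha.
Strong topological Rokhlin property, shadowing, and symbolic dynamics of
countable groups. \texttt{arXiv:2211.08145}.

\bibitem{HM:SFA}
D.~Hobby and R.~McKenzie.
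\emph{The structure of finite algebras}, volume 76 of \emph{Contemp. Math.}
Amer. Math. Soc., 1988.

\bibitem{IS:PFL}
T.~Irwin and S.~Solecki.
Projective Fra\"{\i}ss\'e limits and the pseudo-arc.
\emph{Trans. Amer. Math. Soc.}, 358:3077--3096, 2006.

\bibitem{KK:FAFC}
K.A.~Kearnes and E.W.~Kiss.
Finite algebras of finite complexity.
\emph{Discrete Math.}, 207:89--135, 1999.

\bibitem{KR:TAG}
A.S.~Kechris and C.~Rosendal.
Turbulence, amalgamation, and generic automorphisms of homogeneous structures.
\emph{Proc. Lond. Math. Soc. (3)}, 94(2):302--350, 2007.

\bibitem{Kw:GHC}
A.~Kwiatkowska.
The group of homeomorphisms of the Cantor set has ample generics.
\emph{Bull. Lond. Math. Soc.}, 44(6):1132--1146, 2012.

\bibitem{MR:FBP}
P.~Mayr and N.~Ru\v{s}kuc.
Filtered Boolean powers of finite simple non-abelian Mal'cev algebras.
\texttt{arXiv:2404.17322}.

\bibitem{MR:AG}
P.~Mayr and N.~Ru\v{s}kuc.
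Ample generics in automorphism groups of Boolean powers of simple Mal'cev
algebras. \texttt{arXiv:2509.20121}.

\end{thebibliography}

\end{document}
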